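\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\En}{\mathcal{I}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Determining residual stress and prestrain from static boundary measurements in nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two global uniqueness theorems for residually stressed hyperelastic bodies in three dimensions. When the residual stress enters a homogeneous, analytic stored energy additively, it is determined by the tractions produced by arbitrarily small static boundary displacements. When it comes from an incompatible prestrain, the prestrain metric is determined, up to a boundary fixing isometry, by the least energies of all boundary placements. In both theorems the unknown is a smooth tensor field that need not be small or analytic.
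\end{abstract}

\section{Introduction}

Let $\dom\subset\R^3$ be a bounded domain whose boundary is smooth and connected, with outer unit normal $\nu$. Suppose $\dom$ is occupied by a hyperelastic body with stored energy $W(x,F)$, where $F$ ranges over the set $GL^+$ of $3\times3$ matrices with positive determinant. An equilibrium with boundary placement $f$ is a solution $u:\bar\dom\to\R^3$ of
\begin{equation}\label{eq}
\left\{\begin{array}{l}\nabla\cdot \pr_FW(x,\nabla u)=0,\\[5pt] u|_{\pr\dom}=f.\end{array}\right.
\end{equation}
Here $(\nabla u)_{ij}=\pr_ju_i$, and divergences are taken along rows. Welding, cooling or growth usually leave a body stressed even when no load acts on it. This \emph{residual stress} is a symmetric matrix field $\tau\in C^\infty(\bar\dom)$ with
\begin{equation}\label{eq-tau}
\nabla\cdot\tau=0\ \text{ in }\dom,\qquad \tau\nu=0\ \text{ on }\pr\dom.
\end{equation}

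Can the residual stress be found from static measurements at the boundary, without cutting the body? This analogue of Calder\'on's problem \cite{Ca} was studied by Robertson \cite{Ro1,Ro2}; see \cite{Ho} for the mechanical background. To our knowledge, global uniqueness in the interior has not been proved in any static model, linear or nonlinear. We prove it in two standard models of finite elasticity.

In the \emph{additive model} (see e.g.\ \cite{MeOgRo} for its incompressible neo-Hookean version) the stored energy is
\begin{equation}\label{eq-additive}
W(x,F)=W_0(F)+\tfrac12\tr\big(\tau(x)(F^TF-I)\big).
\end{equation}
With the usual normalization $DW_0(I)=0$, the stress of the undeformed body is $\tau$. We assume that
\begin{equation}\label{eq-W0}
W_0(F)=\tfrac\mu2|F|^2+V(F)+h(\det F),
\end{equation}
where
\begin{itemize}
\item[(A1)] $V\in C^2(\R^{3\times3})$ is rank-one convex, real analytic on $GL^+$, and $V(QF)=V(F)$ for all $Q\in O(3)$;
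\item[(A2)] $h$ is convex and real analytic on $(0,\infty)$, and $h(J)\to\infty$ as $J\to0$;
\item[(A3)] $\mu>0$, $\tau$ satisfies \eqref{eq-tau}, and $\mu I+\tau$ is positive definite on $\bar\dom$.
\end{itemize}
The compressible neo-Hookean and Mooney--Rivlin laws \cite{Ci} are of this kind. No material symmetry is required, so $V$ may contain fiber terms such as $|Fa|^4$. When $V=0$, the positivity in (A3) is exactly the strong ellipticity of \eqref{eq}.

For $f$ close to the identity in $C^{2,\alpha}(\pr\dom)$, with $0<\alpha<1$ fixed, problem \eqref{eq} has a unique solution close to the identity (Proposition \ref{prop-forward}). This defines the displacement-to-traction map
\begin{equation}
\Lambda_W(f)=\pr_FW(x,\nabla u)\nu|_{\pr\dom}.
\end{equation}

\begin{thm}\label{thm-1}
Let $W$, $\tilde W$ be of the form \eqref{eq-additive}, \eqref{eq-W0} and satisfy \textup{(A1)--(A3)}. If $\Lambda_W=\Lambda_{\tilde W}$ in some neighborhood of the identity, then $\tau=\tilde\tau$ and $W_0-\tilde W_0$ is constant.
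\end{thm}

In the \emph{multiplicative model} \cite{RoHoMc,LePa}, also called non-Euclidean elasticity, the natural lengths in the body are given by a Riemannian metric $g$ on $\bar\dom$, and
\begin{equation}\label{eq-mult}
W_g(x,F)=\sqrt{\det g}\;W_0\big(Fg^{-1/2}\big).
\end{equation}
Stress is then caused by the curvature of $g$. We will work with two larger classes of energies, which may be heterogeneous and anisotropic and need not be analytic or convex. In both, $A\in C^\infty(\bar\dom)$ is a positive definite symmetric matrix field and $\rho\in C^\infty(\bar\dom)$ is positive.
\begin{itemize}
\item[(C)] \emph{Compressible bodies.} $W=K(x,F)+\rho\,h(\det F/\rho)$. Here $h\in C^2(0,\infty)$ is convex, with $\liminf_{J\to0}J^2h''(J)>0$. The function $K$ is continuous, $K\geq c|F|^2$ for some $c>0$, and, uniformly in $x$,
\[
K(x,F)=\tr(FAF^T)+o(|F|^2)\quad\text{as }F\to0.
\]
\item[(I)] \emph{Incompressible bodies.} $\rho=1$, only matrices with $\det F=1$ are allowed, and $W=\tr(FAF^T)+\Psi(x,F)$. The function $\Psi$ is continuous, and for each $\eta>0$ there is $C_\eta$ such that
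\[
-\eta|F|^2-C_\eta\leq\Psi(x,F)\leq\eta\big(|F|^2+|\cof F|^4\big)+C_\eta.
\]
\end{itemize}
Both classes contain the prestrained neo-Hookean and Mooney--Rivlin materials. Class (C) places no upper bound on the growth of $W$.

Let $\Adm$ be the set of $u\in H^1(\dom;\R^3)$ with $\cof\nabla u\in L^2$ and $\det\nabla u>0$ a.e. If $f$ is the trace of a smooth map with positive Jacobian on $\bar\dom$, we set
\begin{equation}
E_W(f)=\inf\{\En(u):u\in\Adm,\ u|_{\pr\dom}=f\},\qquad \En(u)=\int_\dom W(x,\nabla u)\dd x.
\end{equation}
In case (I) all Jacobians are required to equal $1$. This is the minimization problem of Ball \cite{Ba}, though we will not need minimizers to exist. Along a smooth family of minimizers, the change in $E_W$ is the work done by the boundary tractions.

\begin{thm}\label{thm-2}
Let $W$, $\tilde W$ both be of class \textup{(C)}, with the same $h$, or both be of class \textup{(I)}. If $E_W-E_{\tilde W}$ is constant, then there is a diffeomorphism $\Phi:\bar\dom\to\bar\dom$, with $\Phi|_{\pr\dom}=Id$, such that
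\begin{equation}\label{eq-gauge}
\tilde A\circ\Phi=\frac{D\Phi\,A\,D\Phi^T}{\det D\Phi},\qquad \tilde\rho\circ\Phi=\frac{\rho}{\det D\Phi}.
\end{equation}
\end{thm}

The diffeomorphism is a relabeling of material points, which no boundary measurement can detect.

Most work on the static inverse problem concerns linear, isotropic bodies without residual stress. In three dimensions, uniqueness for the Lam\'e moduli was proved under a smallness condition in \cite{NaUh,EsRa}, and recently in general; see \cite{OA2}, \cite{LLLN} and the references there. For nonlinear bodies, \cite{NaSu} treats St.\ Venant--Kirchhoff materials by reduction to the linear problem, and \cite{JoKi} recovers laws that do not depend on $x$.

For the linear system with residual stress, \cite{Ro1} deals with determination at the boundary, \cite{Ro2} with the inverse problem linearized at $\tau=0$, and \cite{NaWa} with unique continuation and the detection of inclusions. Interior results have been obtained from time dependent data, for instance in \cite{HaUh,Ra,IsWaYa,ShWa}.

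Our theorems have two limitations that should be stated at the outset. First, both use the nonlinearity. For isotropic $W_0$, the derivative of $\Lambda_W$ at the identity is the Dirichlet-to-Neumann map of the linear system in \cite{NaWa}, with constant Lam\'e moduli. We do not prove that this derivative alone determines $\tau$. Second, Theorem \ref{thm-2}, unlike Theorem \ref{thm-1}, uses arbitrarily large strains and deformations that are only locally injective. Proposition \ref{prop-injective} gives a condition under which injective deformations suffice.

To prove Theorem \ref{thm-1} we linearize at affine maps, which solve \eqref{eq} whatever $\tau$ is. Linearization of nonlinear boundary data goes back to Isakov \cite{Is}. It was carried out at nonconstant solutions, including affine ones, for the weighted $p$-Laplace equation in \cite{CaFe}. We then continue the linearized data analytically in the background strain, until the body is almost flattened onto a plane. The blow-up of $h$ suppresses the scattered field in the flattened direction, and the Born approximation becomes exact in the limit.

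For Theorem \ref{thm-2} we deform the body into a thin filament. In the limit, the energy becomes the Dirichlet integral of one component of $u$, while the boundary values of the other two prescribe the distribution of this component. It follows that harmonic functions of the two bodies with the same boundary values are equimeasurable. The points of the bodies are then matched using embeddings by harmonic functions, an idea taken from \cite{GrWu,LaLiSa}. The recent solution of the smooth anisotropic Calder\'on problem \cite{OA1} is not used.

For the multiplicative model we obtain the following consequence.

\begin{cor}
Let $W_0$ be an $x$-independent energy of class \textup{(C)}, with $\rho=1$ and $A=\frac\mu2I$, such that $W_0(FQ)=W_0(F)$ for $Q\in SO(3)$. Let $g$, $\tilde g$ be smooth metrics on $\bar\dom$ for which $E_{W_g}-E_{W_{\tilde g}}$ is constant. Then $g=\Phi^*\tilde g$ for a boundary fixing diffeomorphism $\Phi$, and the two bodies have the same equilibrium Cauchy stress fields, loaded or unloaded. If moreover the identity minimizes both energies for its own boundary values, and is the only minimizer for $g$, then $g=\tilde g$.
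\end{cor}
\begin{proof}
The energy $W_g$ is of class (C), with $\rho=\sqrt{\det g}$ and $A=\frac\mu2\rho g^{-1}$. Thus \eqref{eq-gauge} gives $g=\Phi^*\tilde g$. The matrix $(\tilde g^{1/2}\circ\Phi)D\Phi\,g^{-1/2}$ is then a rotation, so
\[
W_g\big(x,FD\Phi(x)\big)=W_{\tilde g}\big(\Phi(x),F\big)\det D\Phi(x).
\]
Hence $u\mapsto u\circ\Phi$ carries the deformations of the second body to those of the first. It preserves boundary values, energy, and the Cauchy stress $(\det F)^{-1}\pr_FW\,F^T$. Under the last hypothesis $\Phi$ is a minimizer for $g$, so $\Phi=Id$.
\end{proof}

Section \ref{sec-lin} contains the linearization and the analytic continuation, and section \ref{sec-1} completes the proof of Theorem \ref{thm-1}. In section \ref{sec-def} we construct the test deformations for Theorem \ref{thm-2}, which is proved in section \ref{sec-2}.

\section{Linearizing the equilibrium equations}\label{sec-lin}

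In this section $W$ is as in Theorem \ref{thm-1}. For $L\in GL^+$ and an open set $U\subset\R^3$ let
\[
b_L^U(v,w)=\int_UD^2W_0(L)(\nabla v,\nabla w)\dd x,\qquad T(v,w)=\int_\dom\tr(\nabla v\,\tau\,\nabla w^T)\dd x.
\]
Writing $P:P'=\tr(P^TP')$, we have
\begin{multline}\label{eq-hessian}
D^2W_0(L)(P,P)=\mu|P|^2+h''(\det L)(\cof L:P)^2\\
+\big[D^2V(L)+h'(\det L)D^2{\det}(L)\big](P,P).
\end{multline}
The form in brackets is nonnegative on rank-one matrices, since $V$ is rank-one convex and $\det$ is rank-one affine. By Plancherel's theorem, for every $r\in H^1(\R^3;\R^3)$,
\begin{equation}\label{eq-coercive-0}
b_L^{\R^3}(r,r)\geq\mu\|\nabla r\|_{L^2}^2+h''(\det L)\|\cof L:\nabla r\|_{L^2}^2.
\end{equation}
By (A3) there is then $c_0>0$, independent of $L$, such that
\begin{equation}\label{eq-coercive}
b_L^{\R^3}(r,r)+T(r,r)\geq c_0\|\nabla r\|_{L^2}^2+h''(\det L)\|\cof L:\nabla r\|_{L^2}^2.
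\end{equation}
In particular, $b_L^\dom$ and $b_L^\dom+T$ are coercive on $H^1_0(\dom;\R^3)$ for all $L\in GL^+$.

\begin{prop}\label{prop-forward}
For $f$ near the identity in $C^{2,\alpha}(\pr\dom)$, problem \eqref{eq} has a unique solution near the identity in $C^{2,\alpha}(\bar\dom)$, and this solution depends smoothly on $f$. If $f(x)=Lx$ with $L$ near $I$, the solution is $u(x)=Lx$.
\end{prop}
\begin{proof}
The field $\pr_FW(x,L)=DW_0(L)+L\tau(x)$ is divergence free, so each linear map with $L\in GL^+$ is a solution. The map $u\mapsto(\nabla\cdot\pr_FW(x,\nabla u),u|_{\pr\dom})$ is smooth from a neighborhood of the identity in $C^{2,\alpha}(\bar\dom)$ to $C^{0,\alpha}(\bar\dom)\times C^{2,\alpha}(\pr\dom)$. Its derivative at the identity is the Dirichlet problem for the strongly elliptic system associated with $b_I^\dom+T$. By coercivity and Schauder theory this derivative is an isomorphism, and the inverse function theorem applies.
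\end{proof}

For $\phi\in H^{1/2}(\pr\dom;\R^3)$ let
\begin{equation}\label{eq-Q}
Q_L(\phi)=\min\big\{b_L^\dom(v,v)+T(v,v):v\in H^1(\dom;\R^3),\ v|_{\pr\dom}=\phi\big\}.
\end{equation}

\begin{prop}\label{prop-continuation}
Under the hypotheses of Theorem \ref{thm-1}, $W_0-\tilde W_0$ is constant, and $Q_L=\tilde Q_L$ for every $L\in GL^+$.
\end{prop}
\begin{proof}
Let $L$ be near $I$. Since $\tau\nu=0$, we have $\Lambda_W(Lx)=DW_0(L)\nu$. The normals span $\R^3$, so $DW_0=D\tilde W_0$ near $I$. By analyticity the same holds on the connected set $GL^+$.

For smooth $\phi$, the derivative at $s=0$ of the solution with data $Lx+s\phi$ solves the linearized system, so it is the minimizer in \eqref{eq-Q}. Integrating by parts,
\[
Q_L(\phi)=\int_{\pr\dom}\phi\cdot\frac{\dd}{\dd s}\Big|_{s=0}\Lambda_W(Lx+s\phi)\dd S.
\]
By density, $Q_L=\tilde Q_L$ for $L$ near $I$.

The form $b_L^\dom+T$ depends analytically on $L\in GL^+$, and the operator $H^1_0\to H^{-1}$ that it defines is invertible for every such $L$. The inverse is therefore analytic in $L$. So are the minimizer in \eqref{eq-Q} and the number $Q_L(\phi)$, and the equality extends to $GL^+$.
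\end{proof}

Next we pass from the Dirichlet problem to a problem in the whole space. Call $v\in H^1(\dom;\R^3)$ a \emph{background solution} for $L$ if $b_L^\dom(v,r)=0$ for all $r\in H^1_0(\dom;\R^3)$. This notion does not involve $\tau$. For such $v$ define
\begin{equation}\label{eq-beta}
\beta_L(v)=\inf_{r\in H^1(\R^3;\R^3)}\Big\{b_L^{\R^3}(r,r)+T(v+r,v+r)\Big\}.
\end{equation}

\begin{prop}\label{prop-beta}
Under the hypotheses of Theorem \ref{thm-1}, $\beta_L(v)=\tilde\beta_L(v)$ for every $L\in GL^+$ and every background solution $v$.
\end{prop}
\begin{proof}
The expression in braces equals
\[
(b_L^\dom+T)(v+r,v+r)-b_L^\dom(v,v)-2b_L^\dom(v,r)+b_L^{\R^3\setminus\bar\dom}(r,r).
\]
The last three terms are the same for both bodies, and they do not change when an element of $H^1_0(\dom)$ is added to $r$. Minimizing over such additions replaces the first term by $Q_L((v+r)|_{\pr\dom})$. Now apply Proposition \ref{prop-continuation}.
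\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-1}

By Proposition \ref{prop-continuation} we may assume $W_0=\tilde W_0$. Of the two decompositions \eqref{eq-W0} we use the one with the larger $\mu$, so that (A3) holds for both bodies.

Let $e$ be a unit vector, and let $\varphi\in C^\infty(\R^3)$ satisfy $e\cdot\nabla\varphi=0$. Our hypotheses are unaffected by a rotation of the axes, so we take $e=e_1$. Put
\[
L_\eps=\diag(\eps,1,1),\qquad C_\eps=\cof L_\eps=\diag(1,\eps,\eps).
\]
Since $h$ is unbounded near $0$, so is $h''$. We fix a sequence $\eps_j\to0$ for which $k_j=h''(\eps_j)\to\infty$.

\paragraph{Background solutions:} We construct background solutions $v_j$ for $L_{\eps_j}$ such that
\begin{equation}\label{eq-vj}
v_j\to\varphi e_1\quad\text{in }H^1(\dom).
\end{equation}
For $0\leq\eps\leq1$ let $\mathcal L_\eps v=\nabla\cdot(\mu\nabla v+D^2V(L_\eps)\nabla v)$. This operator has constant coefficients, which are continuous in $\eps$ up to $\eps=0$. By the Piola identity $\nabla\cdot\cof\nabla u=0$, the term containing $h'$ in \eqref{eq-hessian} does not contribute to the equation for background solutions. That equation is therefore
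\begin{equation}\label{eq-background}
\mathcal L_{\eps_j}v+k_jC_{\eps_j}\nabla(C_{\eps_j}:\nabla v)=0.
\end{equation}

Let $R=\diag(-1,1,1)$. Since $RL_0=L_0$, assumption (A1) gives $V(L_0+RP)=V(L_0+P)$ for all $P$. Hence $\mathcal L_0(Rv)=R\mathcal L_0v$. It follows that
\[
\mathcal L_0(\varphi e_1)=qe_1
\]
for a smooth function $q$, which does not depend on $x_1$. Let
\[
v_j^*=\Big(\varphi-\frac{x_1^2q}{2k_j}\Big)e_1.
\]
Then $k_jC_{\eps_j}:\nabla v_j^*=-x_1q$, and for $v=v_j^*$ the left side of \eqref{eq-background} is
\[
\mathcal L_{\eps_j}v_j^*-\big(q,\ \eps_jx_1\pr_2q,\ \eps_jx_1\pr_3q\big).
\]
This tends to zero uniformly on $\bar\dom$. The coercivity in \eqref{eq-coercive-0} is uniform in $L$, so the error is removed by a correction that tends to zero in $H^1_0(\dom)$. This proves \eqref{eq-vj}.

\paragraph{The flattening limit:} We claim that
\begin{equation}\label{eq-born}
\lim_{j\to\infty}\beta_{L_{\eps_j}}(v_j)=\int_\dom\tau\nabla\varphi\cdot\nabla\varphi\dd x.
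\end{equation}
The right side is the limit of $T(v_j,v_j)$. The choice $r=0$ in \eqref{eq-beta} shows that $\beta_{L_{\eps_j}}(v_j)\leq T(v_j,v_j)$. Let $r_j$ attain the infimum to within $1/j$. By \eqref{eq-coercive},
\begin{multline}\label{eq-rj}
c_0\|\nabla r_j\|_{L^2}^2+k_j\|C_{\eps_j}:\nabla r_j\|_{L^2}^2+2T(v_j,r_j)\\
\leq\beta_{L_{\eps_j}}(v_j)-T(v_j,v_j)+\frac1j\leq\frac1j.
\end{multline}
As $|T(v_j,r_j)|\leq C\|\nabla r_j\|_{L^2}$, the gradients $\nabla r_j$ are bounded in $L^2(\R^3)$, and $C_{\eps_j}:\nabla r_j\to0$ in $L^2(\R^3)$.

By the Sobolev inequality, any subsequence has a further subsequence along which $r_j\rightharpoonup r$ in $L^6(\R^3)$ and $\nabla r_j\rightharpoonup\nabla r$ in $L^2(\R^3)$. The limit satisfies $\pr_1(e_1\cdot r)=0$. A function in $L^6(\R^3)$ that is independent of $x_1$ vanishes, so $e_1\cdot r=0$. Consequently
\[
T(v_j,r_j)\to T(\varphi e_1,r)=\int_\dom\tau\nabla\varphi\cdot\nabla(e_1\cdot r)\dd x=0.
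\]
Thus $T(v_j,r_j)\to0$ along the whole sequence, and \eqref{eq-born} follows from \eqref{eq-rj}.

\paragraph{Recovering $\tau$:} Let $\sigma=\tau-\tilde\tau$, extended by zero outside $\dom$. By Proposition \ref{prop-beta}, \eqref{eq-born} and polarization,
\[
\int\sigma\nabla\varphi\cdot\nabla\psi\dd x=0
\]
whenever the smooth functions $\varphi$ and $\psi$ are constant along a common direction. By bilinearity they may be complex valued. Any two vectors $\xi,\eta\in\R^3$ are orthogonal to a common unit vector, so we may take $\varphi=e^{i\eta\cdot x}$ and $\psi=e^{-i(\xi+\eta)\cdot x}$. This gives
\[
\hat\sigma(\xi)\eta\cdot(\xi+\eta)=0\qquad\text{for all }\xi,\eta\in\R^3.
\]
The part that is quadratic in $\eta$ shows that the symmetric matrix $\hat\sigma(\xi)$ vanishes. Hence $\tau=\tilde\tau$. \qed

\section{Deformations with a prescribed component}\label{sec-def}

A component of a smooth deformation cannot have critical points. We show that this is the only restriction on it, and that the restriction disappears on taking the closure in $H^1$. We use two classical results.
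\begin{itemize}
\item (Phillips \cite{Ph}.) Let $S$ be a surface without boundary and without compact components. Then $\iota\mapsto d\iota$ induces a bijection between regular homotopy classes of immersions $S\to\R^2$ and homotopy classes of trivializations of $TS$.
\item (Duistermaat and H\"ormander \cite[Theorem 6.4.1]{DuHo}.) Let $X$ be a smooth vector field near a compact set that contains no complete integral curve of $X$. Then for every smooth $\rho$ there is a smooth $z$ with $X\cdot\nabla z=\rho$ on that set.
\end{itemize}

\begin{prop}\label{prop-complete}
Let $w\in C^\infty(\bar\dom)$ have no critical points in $\bar\dom$, and let $\rho\in C^\infty(\bar\dom)$. There are $v,z\in C^\infty(\bar\dom)$ such that $\det\nabla(w,v,z)=\rho$.
\end{prop}
\begin{proof}
Extend $w$ smoothly. By attaching thin collars we obtain domains $\dom\Subset\dom_1\Subset\dom_2$ with $\nabla w\neq0$ on $\bar\dom_2$. Since $\pr\dom$ is connected, so is the complement of $\dom_2$. By Alexander duality $H^2(\dom_2;\mathbb Z)=0$, so the oriented plane bundle $\ker dw$ has a trivialization $\Theta$ over $\dom_2$. Moreover, no level set of $w$ in $\dom_2$ has a compact component. Such a component would bound a region contained in $\dom_2$, in which $w$ would have a critical point.

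Let $Y_s$ be the flow of $\nabla w/|\nabla w|^2$, so that $w\circ Y_s=w+s$. Fix $\delta>0$ such that $Y_s(\bar\dom)\subset\dom_1$ and $Y_s(\bar\dom_1)\subset\dom_2$ for $|s|\leq\delta$. For each integer $j$ let $S_j=\dom_2\cap\{w=j\delta\}$, and choose an immersion $\iota_j:S_j\to\R^2$ whose differential is homotopic to $\Theta$.

On $S_j\cap\dom_1$ the differential of $\iota_{j+1}\circ Y_\delta$ is homotopic to $\Theta\circ dY_\delta$, and hence, through $\Theta\circ dY_s$, to $\Theta$. There is therefore a regular homotopy $\iota_{j,s}$, $0\leq s\leq\delta$, from $\iota_j$ to $\iota_{j+1}\circ Y_\delta$ on this surface. We take it independent of $s$ near the endpoints. Only a compact part of the surface is used below, and there we may take the homotopy smooth in $s$. For $x\in\bar\dom$ define
\[
G(x)=\iota_{j,s}\big(Y_{-s}(x)\big),\qquad\text{where } w(x)=j\delta+s,\quad0\leq s\leq\delta.
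\]
Near the level $j\delta$, on either side of it, $G(x)=\iota_j(Y_{j\delta-w(x)}(x))$. Thus $G=(G_1,G_2)$ is smooth on $\bar\dom$. Its restriction to each level set of $w$ is an immersion.

Put $v=G_1$ and $X=\nabla w\times\nabla v$. The function $X\cdot\nabla G_2=\det\nabla(w,G_1,G_2)$ does not vanish on $\bar\dom$. As $G_2$ is bounded, no complete integral curve of $X$ stays in $\bar\dom$. We can therefore solve $X\cdot\nabla z=\rho$, which is the required identity.
\end{proof}

\begin{prop}\label{prop-dense}
Every $w\in C^\infty(\bar\dom)$ is a limit in $H^1(\dom)$ of smooth functions without critical points in $\bar\dom$.
\end{prop}
\begin{proof}
After adding a small generic linear function, we may assume by Sard's theorem that $w$ has finitely many critical points, none of them on $\pr\dom$. Join them to the boundary by disjoint arcs, and thicken the arcs to disjoint tubes. In each tube choose coordinates $(s,y)\in[0,3]\times\bar B$, where $B$ is the unit disc. We arrange that the tube meets $\pr\dom$ in $\{s=3\}$, and that its only critical point is $(2,0)$.

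Fix a smooth function $\kappa$ on $[0,3]$ that vanishes near $0$, with $0\leq\kappa'<1$ and $\kappa(3)>1$. For $\theta\in C_c^\infty(B)$ with $0\leq\theta\leq1$ and $\theta(0)=1$, let
\[
\chi(s,y)=\big(s-\theta(y)\kappa(s),\,y\big)
\]
in the tubes, and let $\chi$ be the identity elsewhere. Then $\chi:\bar\dom\to\bar\dom$ is smooth, its differential is invertible, and its image misses the points $(2,0)$. So $w\circ\chi$ has no critical points. Also
\[
\|w\circ\chi-w\|_{H^1(\dom)}\leq C\|\theta\|_{H^1(B)},
\]
with $C$ independent of $\theta$. A point in the plane has zero capacity, so the right side can be made arbitrarily small.
\end{proof}

We also record a form of the familiar fact that the Jacobian is a null Lagrangian.

\begin{prop}\label{prop-null}
Let $u\in C^\infty(\bar\dom;\R^3)$ and $u'\in\Adm$ have the same trace. For every bounded $\psi\in C^\infty(\R)$,
\begin{equation}\label{eq-null}
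\int_\dom\psi(u_1')\det\nabla u'\dd x=\int_\dom\psi(u_1)\det\nabla u\dd x.
\end{equation}
\end{prop}
\begin{proof}
Let $p$ be a primitive of $\psi$. The field $X'=\nabla u_2'\times\nabla u_3'$ is divergence free and lies in $L^2$, and the left side of \eqref{eq-null} is $\int\nabla p(u_1')\cdot X'\dd x$. Since $p(u_1')-p(u_1)\in H^1_0$, we may replace $u_1'$ by $u_1$ in this integral. Next,
\[
\int_\dom\nabla p(u_1)\cdot(\nabla a\times\nabla b)\dd x=0\qquad\text{for }a\in H^1_0(\dom),\ b\in H^1(\dom),
\]
as is seen by approximating $a$ and $b$ by smooth functions. This lets us replace $u_2'$ by $u_2$, and then $u_3'$ by $u_3$.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{sec-2}

Let $\Dir(w)=\int_\dom A\nabla w\cdot\nabla w\dd x$. A tilde marks the objects belonging to the second body. Given $w\in C^\infty(\bar\dom)$, we call $w'\in H^1(\dom)$ a \emph{competitor} for $w$ if
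\begin{equation}\label{eq-competitor}
w'|_{\pr\dom}=w|_{\pr\dom},\qquad\tilde\Dir(w')\leq\Dir(w),\qquad\int_\dom\psi(w')\tilde\rho\dd x=\int_\dom\psi(w)\rho\dd x
\end{equation}
for all bounded $\psi\in C^\infty(\R)$. We first show that competitors exist. Suppose to begin with that $w$ has no critical points, and let $v$, $z$ be given by Proposition \ref{prop-complete}.

\paragraph{The compressible case:} For small $\eps>0$ let
\[
u=(\eps w,\eps^2v,\eps^2z),\qquad f=u|_{\pr\dom},\qquad\delta=\eps^5,\qquad m=\int_\dom\rho\dd x.
\]
Then $\det\nabla u=\delta\rho$, so
\begin{equation}\label{eq-upper}
E_W(f)\leq\En(u)=mh(\delta)+\eps^2\Dir(w)+o(\eps^2).
\end{equation}
By \eqref{eq-null}, every $u'\in\Adm$ with trace $f$ has $\int\det\nabla u'\dd x=\delta m$. Write $E_{\tilde W}=E_W+c_1$. Jensen's inequality gives
\[
\tilde mh(\delta m/\tilde m)\leq E_{\tilde W}(f)\leq mh(\delta)+c_1+o(1).
\]
The assumption on $h''$ implies that $h$ is decreasing near $0$ and tends to $\infty$ there. If $\tilde m>m$, then $(\tilde m-m)h(\delta)$ would be bounded above as $\delta\to0$, which is impossible. Exchanging the bodies, we get $m=\tilde m$. The same inequality now gives $c_1\geq0$, and by symmetry $c_1=0$.

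For small $\delta$, the second derivative of $s\mapsto h(\delta s)$ has a positive lower bound on $(0,2]$ that does not depend on $\delta$. Using convexity for $s>2$, we find $c_2>0$ such that
\begin{equation}\label{eq-barrier}
h(\delta s)\geq h(\delta)+\delta h'(\delta)(s-1)+c_2\omega(s)\qquad\text{for all }s>0,
\end{equation}
where $\omega(s)=\min\{|s-1|,|s-1|^2\}$.

Choose $u'\in\Adm$ with trace $f$ and $\tilde\En(u')\leq E_{\tilde W}(f)+\eps^3$. Set
\[
w_\eps=u_1'/\eps,\qquad s_\eps=\frac{\det\nabla u'}{\delta\tilde\rho}.
\]
Since $\int(s_\eps-1)\tilde\rho\dd x=0$, it follows from \eqref{eq-upper} and \eqref{eq-barrier} that
\begin{equation}\label{eq-compare}
\int_\dom\tilde K(x,\nabla u')\dd x+c_2\int_\dom\omega(s_\eps)\tilde\rho\dd x\leq\eps^2\Dir(w)+o(\eps^2).
\end{equation}
Hence $s_\eps\to1$ in $L^1$, and $\|\nabla u'\|_{L^2}\leq C\eps$. The functions $w_\eps$ have the same trace as $w$. Along a sequence they converge to some $w'$, weakly in $H^1$ and almost everywhere. By \eqref{eq-null},
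\[
\int_\dom\psi(w_\eps)s_\eps\tilde\rho\dd x=\int_\dom\psi(w)\rho\dd x,
\]
and in the limit we obtain the last condition in \eqref{eq-competitor}.

Let $N_\eps=\{|\nabla u'|\leq\eps^{1/2}\}$. Its complement has measure $O(\eps)$, so $1_{N_\eps}\nabla w_\eps\rightharpoonup\nabla w'$ in $L^2$. Uniformly on $N_\eps$,
\[
\tilde K(x,\nabla u')\geq(1-o(1))\,\eps^2\tilde A\nabla w_\eps\cdot\nabla w_\eps.
\]
By \eqref{eq-compare} and weak lower semicontinuity, $\tilde\Dir(w')\leq\Dir(w)$. So $w'$ is a competitor for $w$.

\paragraph{The incompressible case:} For large $t$ let $u=(tw,t^{-1/2}v,t^{-1/2}z)$. Then $\det\nabla u=1$ and $|\cof\nabla u|=O(t^{1/2})$, so $\En(u)=t^2\Dir(w)+o(t^2)$. There is therefore $u'\in\Adm$ with the same trace and with $\tilde\En(u')\leq t^2\Dir(w)+o(t^2)$. For $w_t=u_1'/t$ and small $\eta>0$, the lower bound on $\tilde\Psi$ gives
\[
\tilde\En(u')\geq(1-C\eta)\,t^2\tilde\Dir(w_t)-C_\eta|\dom|.
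\]
Thus $\limsup\tilde\Dir(w_t)\leq\Dir(w)$. Each $w_t$ has the same trace as $w$ and, by \eqref{eq-null}, the same distribution. Any weak limit of the $w_t$ is a competitor for $w$.

\paragraph{Equimeasurability:} Now let $w\in C^\infty(\bar\dom)$ be arbitrary, and approximate it as in Proposition \ref{prop-dense}. The competitors for the approximations are bounded in $H^1$. A subsequence converges weakly and almost everywhere, and its limit is a competitor for $w$. The same holds with the two bodies exchanged.

For a scalar function $\phi\in C^\infty(\pr\dom)$, let $w_\phi$ solve $\nabla\cdot(A\nabla w_\phi)=0$ with trace $\phi$, and define $\tilde w_\phi$ likewise. If $w'$ is a competitor for $w_\phi$, then
\[
\tilde\Dir(\tilde w_\phi)\leq\tilde\Dir(w')\leq\Dir(w_\phi).
\]
By symmetry these are equalities. The minimizer of $\tilde\Dir$ with trace $\phi$ is unique, so $w'=\tilde w_\phi$. We have shown that, for all $\phi$ and $\psi$,
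\begin{equation}\label{eq-equi}
\tilde\Dir(\tilde w_\phi)=\Dir(w_\phi),\qquad\int_\dom\psi(\tilde w_\phi)\tilde\rho\dd x=\int_\dom\psi(w_\phi)\rho\dd x.
\end{equation}

\paragraph{The diffeomorphism:} Extend $A$ to a smooth positive definite field on $\R^3$. We use the Runge theorem of Lax and Malgrange \cite{La,Ma} in the following form. If $Z$ is a finite union of disjoint closed balls inside an open ball $B'$, then any solution of $\nabla\cdot(A\nabla w)=0$ near $Z$ is a limit in $C^2(Z)$ of solutions in $B'$. We take $B'\supset\bar\dom$. Approximating locally constant functions shows that the $w_\phi$ separate the points of $\bar\dom$.

Furthermore, at each $x_0\in\bar\dom$ the pairs $(\nabla w_\phi,D^2w_\phi)(x_0)$ fill the eight-dimensional space
\begin{equation}\label{eq-jets}
\big\{(p,P):P=P^T,\ A(x_0):P+(\nabla\cdot A)(x_0)\cdot p=0\big\}.
\end{equation}
Indeed, let $q$ be a polynomial of degree at most two with $A(x_0):D^2q=0$. Solve the equation in the ball of radius $r$ about $x_0$, with boundary values $q((x-x_0)/r)$. After rescaling, these solutions converge to $q$ in $C^2$ as $r\to0$. So for small $r$ their first and second derivatives at $x_0$ span an eight-dimensional space, and by the Runge theorem so do those of the $w_\phi$.

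The same facts hold for $\tilde A$. By compactness there are $\phi_1,\ldots,\phi_N$ for which both
\[
H=(w_{\phi_1},\ldots,w_{\phi_N})\quad\text{and}\quad\tilde H=(\tilde w_{\phi_1},\ldots,\tilde w_{\phi_N})
\]
are smooth embeddings of $\bar\dom$ in $\R^N$. Apply \eqref{eq-equi} to $\phi=\sum\xi_j\phi_j$, with $\psi=\cos$ and $\psi=\sin$. We obtain
\[
\int_\dom e^{i\xi\cdot H}\rho\dd x=\int_\dom e^{i\xi\cdot\tilde H}\tilde\rho\dd x\qquad\text{for all }\xi\in\R^N.
\]
The push-forward measures $H_*(\rho\dd x)$ and $\tilde H_*(\tilde\rho\dd x)$ are therefore equal, and so are their supports $H(\bar\dom)$ and $\tilde H(\bar\dom)$. It follows that $\Phi=\tilde H^{-1}\circ H$ is a diffeomorphism of $\bar\dom$ that carries $\rho\dd x$ to $\tilde\rho\dd x$. It fixes $\pr\dom$, since $H=\tilde H$ there, and hence preserves orientation. This is the second identity in \eqref{eq-gauge}.

If we add any $\phi$ to the list $\phi_1,\ldots,\phi_N$, the same argument shows that $(H,w_\phi)$ and $(\tilde H,\tilde w_\phi)$ have the same image. Hence $w_\phi=\tilde w_\phi\circ\Phi$. Each $w_\phi$ therefore also solves $\nabla\cdot(A'\nabla w_\phi)=0$, where
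\[
A'=(\det D\Phi)\,D\Phi^{-1}(\tilde A\circ\Phi)D\Phi^{-T}.
\]
So $A$ and $A'$ define the same hyperplane \eqref{eq-jets} at every point. This means that $A'=aA$ and $\nabla\cdot A'=a\,\nabla\cdot A$ for a smooth positive function $a$. Then $A\nabla a=0$, and $a$ is constant. The first identity in \eqref{eq-equi} gives $a=1$, which proves \eqref{eq-gauge}. \qed

\paragraph{Injective deformations:} The maps provided by Proposition \ref{prop-complete} may overlap themselves. They can be avoided in the following situation.

\begin{prop}\label{prop-injective}
Suppose $\dom$ is convex, and that $\pr_1w_{\phi_0}>0$ and $\pr_1\tilde w_{\phi_0}>0$ on $\bar\dom$ for some $\phi_0\in C^\infty(\pr\dom)$. Then Theorem \ref{thm-2} remains true if $E_W-E_{\tilde W}$ is only assumed constant on traces of admissible smooth embeddings. The infima may be taken either over $\Adm$ or over such embeddings.
\end{prop}
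\begin{proof}
Let $w\in C^\infty(\bar\dom)$ satisfy $\pr_1w>0$. It extends to $\R^3$ with $\pr_1w>0$ everywhere and $\pr_1w=1$ for large $|x_1|$. Indeed, by convexity such an extension exists locally in $(x_2,x_3)$, and the local extensions can be patched by a partition of unity in these two variables. Then $y=(w,x_2,x_3)$ is a global coordinate system on $\R^3$. Extend $\rho$ as a positive function, and let $\varrho$ denote $\rho/\pr_1w$ in the coordinates $y$. The map
\[
x\mapsto\Big(y_1,\ y_2,\ \int_0^{y_3}\varrho(y_1,y_2,s)\dd s\Big)
\]
is an embedding with first component $w$ and Jacobian $\rho$. The same construction applies to $\tilde\rho$. Using these maps in place of Proposition \ref{prop-complete}, we obtain competitors for all such $w$, in both directions.

This proves \eqref{eq-equi} for $\phi_0+s\phi$, where $\phi$ is any smooth function and $s$ is small. The quantities $\Dir(w_{\phi_0+s\phi})$ and $\int w_{\phi_0+s\phi}^k\rho\dd x$ are polynomials in $s$. Comparing leading coefficients, we see that $w_\phi$ and $\tilde w_\phi$ have the same energy and the same moments. These functions are bounded, so \eqref{eq-equi} holds for all $\phi$. The rest of the proof is unchanged.
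\end{proof}

By Schauder estimates, the hypothesis holds with $\phi_0=x_1$ whenever $A$ and $\tilde A$ are close enough in $C^{0,\alpha}(\bar\dom)$ to constant positive definite matrices. Solutions without critical points are obtained by a similar perturbation in \cite[Proposition 2]{CaFe}. We do not know whether injective deformations suffice for an arbitrary prestrain.

\end{document}
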